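\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=0.6ex,leftmargin=*,font=\normalfont}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Ell}[1]{\mathrm{L}^{#1}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sprod}[2]{(#1|#2)}
\newcommand{\dprod}[2]{\langle #1,#2\rangle}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\TB}{\mathrm{TB}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
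\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Compact extensions have discrete spectrum]{A short proof that compact
extensions have discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Haase and Kreidler
that describes the relative Kronecker subspace of an extension by
precompactness properties of orbits. The acting group and the probability
spaces are arbitrary. The proof rests on a single estimate: an invariant set
within distance $\veps$ of a module with $n$ generators lies within distance
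$\sqrt2\,\veps$ of an invariant module with $2n$ generators. It uses only
conditional expectations and ordinary Hilbert space theory. Finally, we carry
the argument over to arbitrary Kaplansky--Hilbert modules, which answers a
question of Haase and Kreidler.
\end{abstract}

\maketitle

\section{Introduction}

In the structure theory of Furstenberg \cite{Fur77} and Zimmer \cite{Zim76},
the structured extensions of a measure-preserving system have two
descriptions. One is algebraic: an extension has \emph{discrete spectrum} if
its finitely generated invariant modules span a dense subspace. The other is
metric: an extension is \emph{compact} if the functions with conditionally
precompact orbit are dense. That the two agree is classical for
$\mathbb{Z}^d$-actions on separable spaces \cite[Thm.~6.13]{Fur81}. For
arbitrary groups and spaces it is due to Jamneshan \cite[Thm.~4.1]{Jam23}.

Haase and Kreidler \cite[Thm.~3.6]{HK26} proved a version that identifies the
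structured part of \emph{any} extension and also covers a weaker kind of
precompactness, called total order-boundedness. Their proof splits a function
into a discrete spectrum part and a weakly mixing part, and shows that the
latter vanishes. It draws on Theorem~6.9 and Propositions~8.5 and~8.8 of
\cite{EHK24}. Behind these stand the spectral theorem for Hilbert--Schmidt
homomorphisms of Kaplansky--Hilbert modules, the description of the relatively
independent joining as a tensor product, and the Birkhoff--Alaoglu theorem.

The purpose of this paper is to prove the full theorem without any of these
tools. If an orbit is close to a module with $n$ generators, then some
operator $0\le A\le\Id$ of conditional trace at most $n$ almost fixes the
orbit. The smallest such operator is unique, so it commutes with the group.
Its spectral subspace for $[\frac12,1]$ is then an invariant module with $2n$
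generators that is still close to the orbit.

\medskip
Section~\ref{s.inv} carries out this argument
(Proposition~\ref{p.main}), after a lemma on bases of modules. In
Section~\ref{s.cpe} we recall the precompactness notions of \cite{HK26} and
deduce the main result, Theorem~\ref{t.main}, with its
Corollary~\ref{c.main}. The deepest facts used in these two sections are the
weak operator compactness of the unit ball and the spectral theorem for one
bounded self-adjoint operator on a Hilbert space.

Section~\ref{s.kh} is not needed for the main result. There we show that the
method works without a measure, and so settle the problem left open in
\cite[Rem.~3.8]{HK26} (Corollary~\ref{c.kh}). The standard facts on
Kaplansky--Hilbert modules required for this are listed in
Appendix~\ref{s.app}.

\medskip
Several ingredients are borrowed. Finite-rank modules have been obtained from
invariant conditional Hilbert--Schmidt operators since \cite{Fur77,Zim76}; for
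later treatments of such operators see \cite{Tao09}, \cite[Chap.~3]{KL16},
\cite{ZK} and \cite{Jam23}. Passing to an element of minimal norm in a convex
set of operators, and then to a spectral projection, is a device of
Christensen \cite{Chr79} and Popa \cite{Pop06}. The closest earlier work is
the treatment of compact extensions of von Neumann algebras by Popa
\cite[Sec.~2]{Pop07} and by Jamneshan and Spaas \cite{JS}, which takes place
in the Jones basic construction with its semifinite trace.
Lemma~\ref{l.basis} is folklore, compare \cite[Sec.~2]{EHK24} and
\cite[Sec.~3]{IT}. For the easy parts (a) and (c) of Theorem~\ref{t.main} we
use the usual arguments, as does \cite{HK26}.

What we add is the choice of the convex set, in which both the approximation
error and a \emph{pointwise} bound on the trace are imposed as constraints.
The first constraint makes the invariant module approximate the given function
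directly, so no dichotomy is needed. The second bounds its number of
generators, whereas a module that merely has finite trace must still be cut
down to become finitely generated. Since everything happens on $\Ell{2}(\X)$,
no joining, tensor product or basic construction has to be set up.

\section{Approximation by Invariant Modules}\label{s.inv}

In this section we replace an approximating module by an invariant one. The
setting is that of \cite[Sec.~3]{HK26}. Let $G$ be any group. A
\textbf{measure-preserving system} $(\X;T)$ is a probability space
$\X=(X,\Sigma_\X,\mu)$ with a representation $(T_t)_{t\in G}$ of $G$ on
$\Ell{1}(\X)$ by Markov embeddings, that is, by linear lattice homomorphisms
preserving $\car$ and the integral. An \textbf{extension} $\X|\Y$ of a system
$(\Y;S)$ is given by a Markov embedding $\Ell{1}(\Y)\to\Ell{1}(\X)$ that
intertwines $S$ and $T$.

Fix an extension. Markov embeddings are multiplicative and
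$\Ell{2}$-isometric, and their ranges are the $\Ell{1}$-spaces of
sub-$\sigma$-algebras \cite[Chap.~13]{EFHN}. So we regard $\Sigma_\Y$ as a
sub-$\sigma$-algebra of $\Sigma_\X$ and $S_t$ as a restriction of $T_t$. Each
$T_t$ is unitary on $\Ell{2}(\X)$ and commutes with the conditional
expectation $\mathbb{E}_\Y$. The symbols $\dprod{\cdot}{\cdot}$,
$\norm{\cdot}_2$ and $\dist$ refer to the Hilbert space $\Ell{2}(\X)$. For
$x,y\in\Ell{2}(\X)$ put
\[
 \sprod{x}{y}_\Y:=\mathbb{E}_\Y(x\overline{y}),\qquad
 \abs{x}_\Y:=\sprod{x}{x}_\Y^{1/2}.
\]
For $t\in G$, $a\in\Ell{\infty}(\Y)$ and $E\in\Sigma_\Y$ we then have
\begin{gather}
 T_t(ax)=(S_ta)\,T_tx,\qquad \sprod{T_tx}{T_ty}_\Y=S_t\sprod{x}{y}_\Y,
 \label{eq.cov}\\
 \int_E\sprod{x}{y}_\Y=\dprod{\car_Ex}{\car_Ey}.\label{eq.loc}
\end{gather}

A \textbf{submodule} is a linear subspace of $\Ell{2}(\X)$ that is stable
under multiplication by $\Ell{\infty}(\Y)$. A \textbf{homomorphism} is a
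bounded operator on $\Ell{2}(\X)$ commuting with these multiplications. The
orthogonal complement of a submodule is a submodule, so the orthogonal
projection onto a closed submodule is a homomorphism. By \eqref{eq.loc}, we
have $\sprod{x}{y}_\Y=0$ when $x$ and $y$ lie in orthogonal submodules, and
$\sprod{Ax}{y}_\Y=\sprod{x}{Ay}_\Y$ when $A$ is a self-adjoint homomorphism.

A set $\calB\subseteq\Ell{2}(\X)$ is \textbf{suborthonormal} if $\abs{e}_\Y$
is an indicator function for each $e\in\calB$ and $\sprod{e}{e'}_\Y=0$ for
distinct $e,e'\in\calB$. It is then called a \textbf{basis} of the closed
submodule it generates.

\begin{lemma}\label{l.basis}
Let $W$ be a closed submodule with orthogonal projection $P$, and let
$x\in\Ell{2}(\X)$.
\begin{enumerate}[(a)]
\item If $\calB$ is a basis of $W$, then
\[
 Px=\sum_{e\in\calB}\sprod{x}{e}_\Y\,e\quad\text{and}\quad
 \norm{Px}_2^2=\sum_{e\in\calB}\int\abs{\sprod{x}{e}_\Y}^2 .
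\]
\item If $F$ is finite and suborthonormal, then
$\sum_{e\in F}\abs{\sprod{x}{e}_\Y}^2\le\abs{x}_\Y^2$.
\item $W$ has a basis. If $W$ is the closure of a submodule with $n$
generators, then it has a basis with at most $n$ elements.
\item Let $m\in\N$. If $\sum_{e\in F}\abs{e}_\Y^2\le m$ for all finite
suborthonormal $F\subseteq W$, then $W$ has a basis with at most $m$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)\ If $\abs{e}_\Y=\car_E$, then $a\mapsto ae$ maps $\car_E\Ell{2}(\Y)$
isometrically onto the closed submodule generated by $e$, and its adjoint is
$x\mapsto\sprod{x}{e}_\Y$. The space $W$ is the orthogonal sum of these
submodules for $e\in\calB$.

\smallskip\noindent
(b)\ Apply (a) to $F$ and $\car_Ex$. This gives
$\int_E\sum_{e\in F}\abs{\sprod{x}{e}_\Y}^2\le\int_E\abs{x}_\Y^2$ for every
$E\in\Sigma_\Y$.

\smallskip\noindent
(c)\ For $g\in\Ell{2}(\X)$ let $e:=g/\abs{g}_\Y$, with $0/0:=0$. Then
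$\abs{e}_\Y$ is an indicator function. Truncating $\abs{g}_\Y$ and its
reciprocal shows that $e$ and $g$ generate the same closed submodule. A
maximal suborthonormal subset of $W$ is therefore a basis: otherwise we could
normalize and adjoin a non-zero $g\in W$ orthogonal to the submodule it
generates. The second claim follows from the Gram--Schmidt process with this
normalization.

\smallskip\noindent
(d)\ A basis $\calB$ of $W$ satisfies $\sum_{e\in\calB}\norm{e}_2^2\le m$, so
it can be listed as a finite or infinite sequence $e_1,e_2,\dots$. At each
point we select the $k$-th of these vectors that does not vanish there. That
is, for $1\le k\le m$ we put
\[
 E_{ik}:=\bigl[\,\abs{e_i}_\Y=1\,\bigr]\cap
 \bigl[\,\abs{e_1}_\Y^2+\dots+\abs{e_i}_\Y^2=k\,\bigr],\qquad
 u_k:=\sum_i\car_{E_{ik}}e_i .
\]
For fixed $k$ the sets $E_{ik}$ are disjoint. Hence the series converges in
$W$ and $\abs{u_k}_\Y$ is an indicator function. For fixed $i$ they partition
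$[\,\abs{e_i}_\Y=1\,]$. Hence $\sprod{u_k}{u_l}_\Y=0$ for $k\ne l$, and
$e_i=\sum_k\car_{E_{ik}}u_k$. So $u_1,\dots,u_m$ form a basis of $W$.
\end{proof}

The next proposition contains the whole difficulty of the main theorem.

\begin{proposition}\label{p.main}
Let $M\subseteq\Ell{2}(\X)$ be a $G$-invariant set and let $V$ be a submodule
with $n$ generators such that $\dist(x,V)\le\veps$ for all $x\in M$. Then
there is a closed $G$-invariant submodule $W$ with a basis of at most $2n$
elements such that $\dist(x,W)\le\sqrt2\,\veps$ for all $x\in M$.
\end{proposition}

\begin{proof}
Let $\calC$ be the set of homomorphisms $A$ with
\begin{enumerate}[label=(C\arabic*)]
\item $0\le A\le\Id$;
\item $\sum_{e\in F}\sprod{Ae}{e}_\Y\le n$ for every finite suborthonormal
set $F$;
\item $\dprod{x-Ax}{x}\le\veps^2$ for every $x\in M$.
\end{enumerate}
In view of \eqref{eq.loc}, these conditions are convex and closed in the weak
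operator topology, so $\calC$ is convex and compact. By \eqref{eq.cov}, it is
invariant under $A\mapsto T_t^{-1}AT_t$. It contains the projection $P$ onto
the closure of $V$. Indeed, (C1) and (C3) are clear for $P$. If
$v_1,\dots,v_d$ is a basis of that closure with $d\le n$, then
Lemma~\ref{l.basis}(a) and (b) give
\begin{equation}\label{eq.trace}
 \sum_{e\in F}\sprod{Pe}{e}_\Y
 =\sum_{j=1}^d\sum_{e\in F}\abs{\sprod{v_j}{e}_\Y}^2
 \le\sum_{j=1}^d\abs{v_j}_\Y^2\le n .
\end{equation}

Fix a basis $\calB$ of $\Ell{2}(\X)$ and put
$h(A):=\sum_{e\in\calB}\norm{Ae}_2^2$. For $A\in\calC$ we have $A^2\le A$, and
so $h(A)\le n$ by (C2). If $\calB'$ is any basis of $\Ell{2}(\X)$, then
Lemma~\ref{l.basis}(a) and the self-adjointness of $A$ yield
\begin{equation}\label{eq.indep}
 h(A)=\sum_{e\in\calB}\sum_{e'\in\calB'}\int\abs{\sprod{Ae}{e'}_\Y}^2
 =\sum_{e'\in\calB'}\norm{Ae'}_2^2 .
\end{equation}
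The choice $\calB'=T_t\calB$ shows that $h(T_t^{-1}AT_t)=h(A)$.

As a supremum of lower semicontinuous functions, $h$ attains its minimum on
$\calC$ at some $A$. If $A'$ is another minimizer, the parallelogram law gives
\[
 h(A-A')=2h(A)+2h(A')-4h\bigl(\tfrac12(A+A')\bigr)\le0 .
\]
Then $A-A'$ vanishes on $\calB$, so $A'=A$. Taking $A'=T_t^{-1}AT_t$, we see
that $A$ commutes with every $T_t$.

Let $Q:=\car_{[1/2,1]}(A)$ and let $W$ be its range. The projection $Q$
commutes with every bounded operator that commutes with $A$. Hence $W$ is a
closed $G$-invariant submodule. Moreover,
\[
 \Id-Q\le2(\Id-A)\qquad\text{and}\qquad Q\le2A .
\]
The first inequality and (C3) give $\dist(x,W)^2\le2\veps^2$ for $x\in M$. The
second and \eqref{eq.loc} give $\abs{e}_\Y^2\le2\sprod{Ae}{e}_\Y$ for
$e\in W$. By (C2), Lemma~\ref{l.basis}(d) now applies with $m=2n$.
\end{proof}

\section{Compact Extensions}\label{s.cpe}

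We now apply Proposition~\ref{p.main} to orbits $T_Gf:=\{T_tf\mid t\in G\}$.
First we recall the notions of \cite{HK26}. They concern the $G$-invariant
submodule
\[
 \Ell{2}(\X|\Y):=\{f\in\Ell{2}(\X)\mid\abs{f}_\Y\in\Ell{\infty}(\Y)\}.
\]
Its \textbf{finite-rank KH-submodules} are the sets
$\sum_{j=1}^d\Ell{\infty}(\Y)e_j$ with $e_1,\dots,e_d$ suborthonormal.

\begin{definition}\label{d.tob}
A set $M\subseteq\Ell{2}(\X|\Y)$ is \textbf{totally order-bounded} if there
are a decreasing net $(u_\alpha)_\alpha$ in $\Ell{\infty}(\Y)_+$ with infimum
$0$ and finite sets $F_\alpha\subseteq\Ell{2}(\X|\Y)$ such that
\[
 \inf_{g\in F_\alpha}\abs{x-g}_\Y\le u_\alpha
 \qquad\text{for all $x\in M$ and all $\alpha$.}
\]
It is \textbf{uniformly totally order-bounded} if the $u_\alpha$ can be taken
to be the constants $\veps>0$.
\end{definition}

\begin{definition}\label{d.spaces}
We write $\TB_T(\X|\Y)$ for the set of $f\in\Ell{2}(\X|\Y)$ with totally
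order-bounded orbit, and $\AP_T(\X|\Y)$ for the set of those with uniformly
totally order-bounded orbit. The union of the $G$-invariant finite-rank
KH-submodules is denoted by $\FM_T(\X|\Y)$. The \textbf{relative Kronecker
subspace} $\scrE(\X|\Y)$ is the $\Ell{2}$-closure of the union of all finitely
generated $G$-invariant submodules of $\Ell{2}(\X)$.

The extension is \textbf{compact} if $\AP_T(\X|\Y)$ is dense in $\Ell{2}(\X)$.
It has \textbf{discrete spectrum} if $\scrE(\X|\Y)=\Ell{2}(\X)$.
\end{definition}

Here is the main result, which is \cite[Thm.~3.6]{HK26}.

\begin{theorem}\label{t.main}
Every extension $\X|\Y$ of measure-preserving systems has the following
properties.
\begin{enumerate}[(a)]
\item $\FM_T(\X|\Y)\subseteq\AP_T(\X|\Y)\subseteq\TB_T(\X|\Y)$.
\item Each of these three sets has $\Ell{2}$-closure $\scrE(\X|\Y)$.
\item A function $f\in\Ell{2}(\X)$ belongs to $\scrE(\X|\Y)$ if and only if
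for each $\delta>0$ there is $E\in\Sigma_\Y$ with $\mu(E^c)\le\delta$ and
$\car_Ef\in\AP_T(\X|\Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We abbreviate the four sets by $\FM$, $\AP$, $\TB$ and $\scrE$.

\smallskip\noindent
(a)\ Only the first inclusion needs proof. Let $f$ lie in an invariant module
$\sum_{j=1}^d\Ell{\infty}(\Y)e_j$ with $e_1,\dots,e_d$ suborthonormal, and let
$c$ be a constant with $\abs{f}_\Y\le c$. For $t\in G$ we have
$T_tf=\sum_ja_je_j$ with $\sum_j\abs{a_j}^2\le c^2$, by
Lemma~\ref{l.basis}(a) and (b). If $Z$ is a finite $\veps$-net in the
Euclidean ball of radius $c$ in $\C^d$, then
\[
 \inf_{z\in Z}\Bigl|T_tf-\sum_jz_je_j\Bigr|_\Y^2
 \le\inf_{z\in Z}\sum_j\abs{a_j-z_j}^2\le\veps^2 .
\]

\smallskip\noindent
(b)\ Consider the following property of $f\in\Ell{2}(\X)$:
\begin{equation}\label{eq.width}
 \inf_V\,\sup_{t\in G}\,\dist(T_tf,V)=0,
\end{equation}
where $V$ ranges over all finitely generated submodules. It implies
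$f\in\cl_{\Ell{2}}\FM$. Indeed, by Proposition~\ref{p.main}, $f$ is then
arbitrarily close to closed invariant submodules $W$ with a finite basis
$e_1,\dots,e_d$. For such a $W$, the invariant set $W\cap\Ell{2}(\X|\Y)$
equals $\sum_j\Ell{\infty}(\Y)e_j$, by Lemma~\ref{l.basis}(a) and (b). So it
is contained in $\FM$ and dense in $W$.

Every element of a finitely generated invariant submodule satisfies
\eqref{eq.width}. Since $\FM\subseteq\scrE$, we obtain
$\scrE=\cl_{\Ell{2}}\FM$. By (a), it remains to verify \eqref{eq.width} for
$f\in\TB$.

Take $u_\alpha$ and $F_\alpha$ as in Definition~\ref{d.tob} for $M=T_Gf$.
Given $\alpha$ and $t$, partition $X$ into sets $E_g\in\Sigma_\Y$,
$g\in F_\alpha$, such that $\abs{T_tf-g}_\Y\le u_\alpha$ on $E_g$. Then
$\sum_g\car_{E_g}g$ lies in the submodule generated by $F_\alpha$, and its
distance from $T_tf$ is at most $\norm{u_\alpha}_2$. Finally,
$\norm{u_\alpha}_2\to0$. For if $\beta\ge\alpha$, then
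$\norm{u_\alpha-u_\beta}_2^2\le\norm{u_\alpha}_2^2-\norm{u_\beta}_2^2$. So the
net converges in $\Ell{2}$, and its limit is a non-negative lower bound of the
net, hence $0$.

\smallskip\noindent
(c)\ The condition is sufficient by (b), since $\car_Ef\to f$ in $\Ell{2}$ as
$\mu(E^c)\to0$. Conversely, let $f\in\scrE$ and choose $f_k\in\FM$ with
$\sum_k\norm{f-f_k}_2^2<\infty$. Then $\abs{f-f_k}_\Y\to0$ almost everywhere.
By Egorov's theorem, the convergence is uniform on some $E\in\Sigma_\Y$ with
$\mu(E^c)\le\delta$. So for each $\veps>0$ there is $k$ with
\[
 \abs{T_t(\car_Ef)-T_t(\car_Ef_k)}_\Y
 =S_t\bigl(\car_E\abs{f-f_k}_\Y\bigr)\le\veps\qquad(t\in G).
\]
Since $\car_Ef_k\in\FM\subseteq\AP$, the triangle inequality shows that
$\car_Ef\in\Ell{2}(\X|\Y)$ and that its orbit is uniformly totally
order-bounded.
\end{proof}

Parts (b) and (c) immediately give \cite[Cor.~3.7]{HK26}.

\begin{corollary}\label{c.main}
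For an extension $\X|\Y$, each of the following conditions implies the others.
\begin{enumerate}[(i)]
\item $\X|\Y$ has discrete spectrum.
\item $\X|\Y$ is compact.
\item $\TB_T(\X|\Y)$ is dense in $\Ell{2}(\X)$.
\item Given $f\in\Ell{2}(\X)$ and $\delta>0$, one has
$\car_Ef\in\AP_T(\X|\Y)$ for some $E\in\Sigma_\Y$ with $\mu(E^c)\le\delta$.
\end{enumerate}
\end{corollary}

\section{KH-Dynamical Systems}\label{s.kh}

With order-density in place of density, conditions (i)--(iii) above make sense
for every KH-dynamical system. Whether (ii) still implies (i) is left open in
\cite[Rem.~3.8]{HK26}, because the proof there needs an ergodic theorem on an
ambient Hilbert space. In this section we show that all three conditions
remain equivalent.

Let $(H;T)$ be a KH-dynamical system over a Stone algebra
$\A=\mathrm{C}(\Omega)$. The terminology and the facts (K1)--(K3) used below
are in Appendix~\ref{s.app}. Define $\FM$, $\AP$ and $\TB$ as in
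Section~\ref{s.cpe}, with $H$ and $\A$ in place of $\Ell{2}(\X|\Y)$ and
$\Ell{\infty}(\Y)$. The approximation error is now an element of $\A$ that
need not be invariant. We therefore move it from the constraints into the
function to be minimized.

\begin{proposition}\label{p.kh}
Let $M\subseteq H$ be non-empty, bounded and $G$-invariant. For $n\in\N$ put
\[
 w_n:=\inf_{\substack{F\subseteq H\\ 1\le\#F\le n}}\ \sup_{x\in M}\
 \inf_{y\in F}\abs{x-y}^2\in\A_+ .
\]
Then there is a $G$-invariant KH-submodule $W$ with a basis of at most $2n$
elements whose orthogonal projection $Q$ satisfies
\[
 \abs{x-Qx}^2\le2w_n+\tfrac2n\qquad(x\in M).
\]
\end{proposition}

\begin{proof}
Let $\calC$ be the set of $A\in\End(H)$ satisfying (C1) and (C2). It is
convex, norm-closed and invariant under conjugation by each $T_t$. Fix a basis
$\calB$ of $H$, and for $A\in\calC$ define elements of $\A_+$ by
\[
 h(A):=\sum_{e\in\calB}\abs{Ae}^2\le n,\qquad
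 \Phi(A):=\sup_{x\in M}\sprod{x-Ax}{x}+n^{-2}h(A).
\]
The computation \eqref{eq.indep}, without the integrals, shows that $h$ does
not depend on $\calB$. Hence $\Phi(T_tAT_t^{-1})=S_t\Phi(A)$, and
$\varphi:=\inf_{A\in\calC}\Phi(A)$ is fixed by every $S_t$.

A set $F$ with at most $n$ elements lies in a KH-submodule with a basis of at
most $n$ elements. The projection $P$ onto this submodule belongs to $\calC$,
as in \eqref{eq.trace}, and $\sprod{x-Px}{x}\le\abs{x-y}^2$ for all $y\in F$.
It follows that $\varphi\le w_n+\frac1n$.

For $\delta>0$ consider the conjugation-invariant set
$\calC_\delta:=\{A\in\calC\mid\Phi(A)\le\varphi+\delta\}$. We claim that it is
non-empty. Choose a maximal family of disjoint non-zero idempotents
$p_\alpha\in\A$ for which there are $A_\alpha\in\calC$ with
$p_\alpha\Phi(A_\alpha)\le p_\alpha(\varphi+\delta)$, and let
$q:=\car-\sup_\alpha p_\alpha$. The clopen sets form a base of $\Omega$, so
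maximality gives $\Phi(A)\ge\varphi+\delta q$ for all $A\in\calC$. Thus $q=0$.
By (K1), the formula $Ax:=\sum_\alpha p_\alpha A_\alpha x$ defines an element
of $\calC$ with $p_\alpha\Phi(A)=p_\alpha\Phi(A_\alpha)$ for all $\alpha$.
Hence $A\in\calC_\delta$.

If $A,A'\in\calC_\delta$, then convexity of the first term of $\Phi$ and the
parallelogram law give
\[
 \varphi\le\Phi\bigl(\tfrac12(A+A')\bigr)
 \le\varphi+\delta-\tfrac{1}{4n^2}\,h(A-A').
\]
Consequently, for all $x\in H$,
\[
 \abs{(A-A')x}^2=\sum_{e\in\calB}\abs{\sprod{x}{(A-A')e}}^2
 \le h(A-A')\abs{x}^2\le4n^2\delta\abs{x}^2 .
\]
So the norm closures of the sets $\calC_\delta$ shrink to a single operator
$A\in\calC$ as $\delta\to0$. This operator commutes with every $T_t$, and
$\sprod{x-Ax}{x}\le\varphi$ for all $x\in M$.

In the $\mathrm{C}^*$-algebra $\End(H)$ write $2A-\Id=D_+-D_-$ with
$0\le D_\pm\le\Id$ and $D_-D_+=0$. Since $D_-$ is a norm limit of polynomials
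in $A$, its kernel $W$ is a $G$-invariant KH-submodule. Let $Q$ be the
projection onto $W$. As $D_+$ maps into $W$, we have
$2A-\Id\le D_+=QD_+Q\le Q$. Therefore
\[
 \abs{x-Qx}^2\le2\sprod{x-Ax}{x}\le2w_n+\tfrac2n\qquad(x\in M).
\]

For $e\in W$ we have $2\sprod{Ae}{e}-\abs{e}^2=\sprod{D_+e}{e}\ge0$. By (C2),
a basis $(e_i)_i$ of $W$ thus satisfies $\sum_i\abs{e_i}^2\le2n$. We regroup
it as in Lemma~\ref{l.basis}(d). Order the index set totally and put
$s_i:=\sum_{j\le i}\abs{e_j}^2$. This supremum is integer-valued, since
otherwise it could be lowered on a clopen set. For $1\le k\le2n$ let $p_{ik}$
be the indicator function of the clopen set
$[\,\abs{e_i}=1\,]\cap[\,s_i=k\,]$. These idempotents are disjoint for fixed
$k$, and they sum to $\abs{e_i}$ for fixed $i$. Hence the mixings
$u_k:=\sum_ip_{ik}e_i\in W$ are suborthonormal, and $e_i=\sum_kp_{ik}u_k$. So
$u_1,\dots,u_{2n}$ form a basis of $W$.
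\end{proof}

\begin{corollary}\label{c.kh}
In every KH-dynamical system the sets $\FM\subseteq\AP\subseteq\TB$ have the
same order-closure. Moreover, $\AP$ is the norm closure of $\FM$.
\end{corollary}

\begin{proof}
The inclusions follow as in Theorem~\ref{t.main}(a), and $\AP$ is norm-closed
because the $T_t$ are isometries. Let $x\in\TB$ and apply
Proposition~\ref{p.kh} to $M=T_Gx$. This gives $x_n\in\FM$ with
$\abs{x-x_n}^2\le2w_n+\frac2n$. The sequence $(w_n)_n$ decreases. Its infimum
is $0$, since $(\inf_nw_n)^{1/2}\le u_\alpha$ for each $u_\alpha$ as in
Definition~\ref{d.tob}. Hence $(x_n)_n$ order-converges to $x$. If $x\in\AP$,
then $\norm{w_n}\to0$ and the convergence is in norm.
\end{proof}

\appendix

\section{Background}\label{s.app}

The material below is used only in Section~\ref{s.kh}. It goes back to
Kaplansky \cite{Kap53}; see also \cite[Secs.~1, 2 and 5.1]{EHK24} and
\cite[Chap.~7]{Kus00}.

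A \textbf{Stone algebra} is an algebra $\A=\mathrm{C}(\Omega)$ with $\Omega$
compact Hausdorff and extremally disconnected. Every non-empty bounded set of
real elements of $\A$ has a supremum. A sum of positive elements means the
supremum of its finite partial sums.

Let $H$ be an $\A$-module with an $\A$-valued inner product, and put
$\abs{x}:=\sprod{x}{x}^{1/2}$ and $\norm{x}:=\norm{\,\abs{x}\,}_\A$. A net
$(x_\alpha)_\alpha$ \textbf{order-converges} to $x$ if there is a net in
$\A_+$ decreasing to $0$ each of whose members eventually dominates
$\abs{x_\alpha-x}$. If $H$ is complete for this convergence, it is a
\textbf{Kaplansky--Hilbert module}, and its order-closed submodules are its
\textbf{KH-submodules}. A \textbf{KH-dynamical system} is such a module
together with representations $S$ of $G$ by automorphisms of $\A$ and $T$ of
$G$ by linear maps of $H$ that satisfy \eqref{eq.cov}. Suborthonormal sets are
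defined as in Section~\ref{s.inv}, and they satisfy Bessel's inequality as in
Lemma~\ref{l.basis}(b).

Every Kaplansky--Hilbert module $H$ has the following properties.
\begin{enumerate}[label=(K\arabic*)]
\item For disjoint idempotents $p_\alpha\in\A$ and a bounded family
$(x_\alpha)_\alpha$ in $H$, the \textbf{mixing}
$x=\sum_\alpha p_\alpha x_\alpha$ exists as an order limit. It is the unique
$x\in(\sup_\alpha p_\alpha)H$ with $p_\alpha x=p_\alpha x_\alpha$ for all
$\alpha$. If $\sup_\alpha p_\alpha=\car$, an inequality in $\A$ holds as soon
as it holds after multiplication by each $p_\alpha$.
\item Each KH-submodule is the range of an orthogonal projection $P$ and has a
suborthonormal \textbf{basis} $\calB$. This means that
$Px=\sum_{e\in\calB}\sprod{x}{e}e$ as an order limit, and hence
$\abs{Px}^2=\sum_{e\in\calB}\abs{\sprod{x}{e}}^2$, for all $x\in H$. Any $n$
elements of $H$ lie in a KH-submodule with a basis of at most $n$ elements.
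\item The bounded $\A$-linear maps on $H$ form a $\mathrm{C}^*$-algebra
$\End(H)$, in which $A\ge0$ if and only if $\sprod{Ax}{x}\ge0$ for all $x$.
Each $A\in\End(H)$ satisfies $\abs{Ax}\le\norm{A}\abs{x}$, so its kernel is a
KH-submodule.
\end{enumerate}

\end{document}
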